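\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{Limits of generic Teichm\"uller geodesics on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit of a generic Teichm\"uller ray in the Teichm\"uller space of an arbitrary hyperbolic Riemann surface $X$. If $X$ has no proper conformal extension with the same fundamental group, then the vertical lamination of a generic integrable holomorphic quadratic differential is uniquely ergodic and the ray converges to it, as in Masur's theorem for closed surfaces. On every other surface the generic ray converges to a different measured lamination, weighted by the reciprocal lengths of the vertical trajectories, as in the theorem of Hakobyan and \v Sari\'c for the disk. Genericity is in the sense of Baire, and convergence is weak* convergence of rescaled Liouville currents.
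\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a hyperbolic Riemann surface of any topological type. A point of the Teichm\"uller space $T(X)$ is a normalized quasisymmetric map of the circle $\Sone$ which conjugates $\Gamma$ to a Fuchsian group. Pulling back the Liouville measure places $T(X)$ in the space of geodesic currents, and its asymptotic directions there are the projective bounded measured laminations. This description of Thurston's boundary is due to Bonahon \cite{Bon} for closed surfaces and to Bonahon and \v Sari\'c \cite{BoS} in general.

Let $A(X)$ be the Banach space of integrable holomorphic quadratic differentials on $X$. A nonzero $\varphi\in A(X)$ defines a Teichm\"uller geodesic ray $\e\mapsto T_\e$, $0<\e\le 1$, where $T_\e$ multiplies the lengths of the vertical trajectories by $\e$. We write $\Li_\e$ for the Liouville current of $T_\e$. The ray \emph{converges} to the projective class $[\lambda]$ of a nonzero measured lamination $\lambda$ if $c_\e\Li_\e\to\lambda$ in the weak* topology as $\e\to0^+$, for some positive numbers $c_\e\to0$.

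The limits are known in two extreme cases, and the answers differ. On a closed surface almost every measured foliation is uniquely ergodic (Masur \cite{M3}, Veech \cite{V}), and Masur \cite{M2} proved that a ray with uniquely ergodic vertical foliation converges to that foliation. Some of the other rays have no limit (Lenzhen \cite{Len}). On the disk, Hakobyan and \v Sari\'c \cite{HS1} proved that every ray converges, but in the limit each trajectory is weighted by the reciprocal of its length. Rays of non-integrable differentials on the disk were studied in \cite{HS2} and \cite{DH}. We know of no earlier convergence theorem for surfaces with infinitely generated fundamental group. We show that one of the two known behaviors is generic on every surface, and we determine which.

Lift $\varphi$ to $\D$. Let $m$ be the transverse measure on the set of vertical trajectories of the lift, and let $l(t)\in(0,\infty]$ be the $\varphi$-length of a trajectory $t$. Almost every $t$ has two distinct endpoints on $\Sone$, which span a geodesic $g(t)$. For a Borel set $E$ of geodesics put
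\begin{equation}\label{eq:def}
\nu_\varphi(E)=\int_{g(t)\in E}dm(t),\qquad
\mu_\varphi(E)=\int_{g(t)\in E}\frac{dm(t)}{l(t)} .
\end{equation}
Then $\nu_\varphi$ is the vertical lamination of $\varphi$, and for $X=\D$ the lamination $\mu_\varphi$ is the one found in \cite{HS1}.

We call a nonzero measured lamination $\nu$ \emph{uniquely ergodic} if
\begin{itemize}
\item[(U1)] every geodesic current which does not cross $\nu$ is a multiple of $\nu$, and
\item[(U2)] some compact subset of $X$ meets every geodesic which does not cross $\nu$.
\end{itemize}
The currents in (U1) are only required to be locally finite. On a closed surface (U2) is automatic, and we recover the usual notion of a filling uniquely ergodic lamination.

We call $X$ \emph{extensible} if it has a non-surjective conformal embedding into a connected Riemann surface which induces an isomorphism of fundamental groups. Otherwise $X$ is \emph{inextensible}. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $A(X)$. Our main result is the following (cf. Theorems \ref{thm:ext} and \ref{thm:inext}).

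\vskip .2 cm
\noindent{\bf Theorem 1.} {\it Let $X$ be a hyperbolic Riemann surface with $A(X)\ne\{0\}$.
\begin{itemize}
\item[(i)] If $X$ is inextensible, then for generic $\varphi$ the lamination $\nu_\varphi$ is uniquely ergodic, $\mu_\varphi=0$, and the Teichm\"uller ray of $\varphi$ converges to $[\nu_\varphi]$.
\item[(ii)] If $X$ is extensible, then for all $\varphi$ in an open dense set $\nu_\varphi$ is not uniquely ergodic, $\mu_\varphi\neq0$, and the ray converges to $[\mu_\varphi]$. For generic $\varphi$ we have $[\mu_\varphi]\ne[\nu_\varphi]$.
\end{itemize}
In particular, on every surface the generic Teichm\"uller ray converges.}

\vskip .2 cm
\noindent{\bf Remark 1.} Parabolic surfaces (those without a Green's function) are inextensible, and so are surfaces whose injectivity radius is bounded above. If $\Gamma$ is of the second kind then $X$ is extensible (cf. Proposition \ref{prop:examples}).

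\vskip .2 cm
\noindent{\bf Remark 2.} One might expect parabolicity to be the dividing line. Indeed, \v Sari\'c \cite{S2} proved that $X$ is non-parabolic exactly when some $\varphi\in A(X)$ has a set of escaping trajectories of positive area. However, a $\mathbb{Z}^3$-cover of a closed hyperbolic surface is non-parabolic and inextensible. On such a surface the generic vertical foliation is still ergodic (cf. Proposition \ref{prop:ergodic}).

\vskip .2 cm
\noindent{\bf Remark 3.} The lamination $\mu_\varphi$ is always bounded, so the limit in (ii) belongs to Thurston's boundary. The lamination $\nu_\varphi$ is bounded when $X$ has a bounded pants decomposition, but it can be unbounded when $X$ has arbitrarily short closed geodesics \cite{S1}. This is why we allow all measured laminations as limits. As in \cite{HS1}, we use the weak* topology. Convergence in the uniform weak* topology of \cite{BoS} can fail already on the disk \cite{HS1}.

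\vskip .2 cm
The convergence in Theorem 1 comes from two statements about individual rays. The first extends the main theorem of \cite{HS1} to all surfaces (cf. Theorem \ref{thm:linear}), and the second does the same for Masur's theorem (cf. Theorem \ref{thm:masur}).

\vskip .2 cm
\noindent{\bf Theorem 2.} {\it For every $X$ and every nonzero $\varphi\in A(X)$ we have $\e\Li_\e\to\pi\mu_\varphi$ in the weak* topology.}

\vskip .2 cm
\noindent{\bf Theorem 3.} {\it For every $X$, if $\nu_\varphi$ is uniquely ergodic then the ray of $\varphi$ converges to $[\nu_\varphi]$.}

\vskip .2 cm
For surfaces with a border we can say where the exceptional rays lie (cf. Theorem \ref{thm:border}).

\vskip .2 cm
\noindent{\bf Theorem 4.} {\it Let $\Gamma$ be of the second kind. The ray of $\varphi$ converges to $[\mu_\varphi]$ unless $\varphi$ extends holomorphically across the border of $X$ and the border is vertical. Thus at most one of the rays of the differentials $e^{i\theta}\varphi$ fails to converge.}

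\vskip .2 cm
\noindent{\bf Remark 4.} Generic unique ergodicity is known in several families of infinite flat surfaces and infinite interval exchanges (Trevi\~no \cite{Tr}, M\'alaga Sabogal and Troubetzkoy \cite{MT}, Fougeron and Schmidhuber \cite{FS}). There the parameters are combinatorial or flat data, whereas here the Riemann surface is prescribed. Our proof of (i) follows the familiar scheme of approximation by finite type systems (cf. \cite{KMS}). The approximants are Jenkins--Strebel differentials with one cylinder. Their density is due to Masur \cite{M1} for closed surfaces and to \v Sari\'c \cite{S2} for parabolic surfaces, and it fails for groups of the second kind (\v Sari\'c and Shima \cite{SS}). We need to control their core curves, and for this we use the embedding theorem of Ioffe \cite{Io} and Kahn, Pilgrim and Thurston \cite{KPT}.

\vskip .2 cm
Notation and the basic facts on trajectories are in \S 2. Theorems 2 and 4 are proved in \S 3, and Theorem 3 in \S 4. Extensible surfaces are treated in \S 5. In \S 6 we construct the approximating differentials on inextensible surfaces, and in \S 7 we finish the proof of Theorem 1.

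\section{Geodesic currents and vertical trajectories}

Let $\G$ be the space of unoriented geodesics of $\D$, that is, of pairs $\{p,q\}$ of distinct points of $\Sone$. Two geodesics \emph{cross} if they meet transversely. A \emph{geodesic current} on $X$ is a $\Gamma$-invariant positive Radon measure $\alpha$ on $\G$. The geodesics in its support are its \emph{leaves}, and to cross $\alpha$ means to cross one of its leaves. A \emph{measured lamination} is a current in which no two leaves cross. We write $\alpha(\xi)=\int\xi\,d\alpha$ for $\xi\in C_c(\G)$.

The Liouville measure is $d\Li=|dp||dq|/|p-q|^2$. For distinct points $a,b,c,d$ in counterclockwise order, the \emph{box} $[a,b]\times[c,d]$ consists of the geodesics joining the two arcs, and
\begin{equation}\label{eq:dual}
e^{-\Li([a,b]\times[c,d])}+e^{-\Li([b,c]\times[d,a])}=1 .
\end{equation}
A current is \emph{bounded} if it is uniformly bounded on the boxes of Liouville measure $\log2$.

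We use the same letter for a nonzero $\varphi\in A(X)$ and its lift to $\D$, and $\|\varphi\|$ is the $L^1$-norm on $X$. Let $x+iy=\int\sqrt\varphi\,dz$ be a natural parameter. Lengths and areas measured in it are called \emph{flat}. The quasiconformal map $T_\e:\D\to\D$ has Beltrami coefficient $\frac{1-\e}{1+\e}\frac{|\varphi|}{\varphi}$, so that $x+i\e y$ is a conformal coordinate on its image. We put $\Li_\e=T_\e^*\Li$.

For later use we record a direct computation. If $\kappa$ is a Beltrami coefficient written in the natural parameter, then the Dirichlet integrals of $x$ and of $y$ in the conformal structure defined by $\kappa$ are, respectively,
\begin{equation}\label{eq:dirichlet}
\iint\frac{|1-\kappa|^2}{1-|\kappa|^2}\,dxdy\qquad\text{and}\qquad\iint\frac{|1+\kappa|^2}{1-|\kappa|^2}\,dxdy .
\end{equation}

Unless stated otherwise, a \emph{trajectory} is a vertical trajectory in the universal cover. We use the following facts (cf. \cite[\S\S 14, 19]{Str}). Two points of $\D$ are joined by at most one flat geodesic arc, so two non-parallel straight arcs meet at most once. Each end of a trajectory either tends to a zero of $\varphi$ or leaves every compact set, and the first case occurs for only countably many trajectories. Up to a null set, $\D$ is a countable disjoint union of open strips. Each strip is mapped by a natural parameter onto a domain whose vertical slices are trajectories. The measure $m$ is given by $dx$ in each strip, it is $\Gamma$-invariant, and
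$$
\iint F\,dxdy=\int\Big(\int_tF\,dy\Big)dm(t).
$$

By a theorem of Marden and Strebel \cite{MS} (cf. also \cite{S1}), the two ends of almost every trajectory converge to distinct points of $\Sone$. We discard the remaining trajectories, so that (\ref{eq:def}) makes sense and $\nu_\varphi\neq0$. Disjoint trajectories give geodesics which do not cross. Hence $\mu_\varphi$ and $\nu_\varphi$ are measured laminations as soon as they are locally finite, which we check in Theorem \ref{thm:linear} and Corollary \ref{cor:cross}.

The next lemma holds for any realization of the universal cover as a plane domain.

\begin{lemma}\label{lem:log}
Let $S$ be a measurable set of trajectories and let $E$ be a set of flat area $a$. If each $t\in S$ contains an arc in $E$ joining the circles $|z-p|=r$ and $|z-p|=R>r$, then $m(S)^2\log(R/r)\le2\pi a$.
\end{lemma}

\begin{proof}
The integral of $|dz|/|z-p|$ over the part of $t\cap E$ between the circles is at least $\log(R/r)$. Integrating over $S$ and applying the Cauchy--Schwarz inequality gives $m(S)\log(R/r)\le (2\pi a\log(R/r))^{1/2}$.
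\end{proof}

\begin{lemma}\label{lem:inj}
Almost every trajectory ending at a given point $p\in\Sone$ has infinite length. If $g(t)=g(t')$ and $t\ne t'$, then $g(t)$ is an atom of $\nu_\varphi$. Consequently, almost every trajectory of finite length is the only trajectory with its pair of endpoints.
\end{lemma}

\begin{proof}
The trajectories of length at most $L$ which meet a fixed compact horizontal arc cover a finite area. Applying Lemma \ref{lem:log} to those which end at $p$, and letting $r\to0$, proves the first claim. If $g(t)=g(t')$, then $t$ and $t'$ bound an open set, and every trajectory in that set has the same endpoints. This proves the second claim. The third follows because there are only countably many atoms.
\end{proof}

\section{The asymptotics of the Liouville current}

The lift of $\varphi$ is not integrable on $\D$ unless $\Gamma$ is trivial, so the modulus estimates of \cite{HS1} do not apply. We use Dirichlet integrals instead, together with the standard weak compactness argument for a monotone family of quadratic forms. For a real function $f$ on $\Sone$, let $(\Delta f)^2$ denote the function $(f(p)-f(q))^2$ on $\G$.

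\begin{proposition}\label{prop:forms}
For every smooth real function $f$ on $\Sone$, the quantity $\frac{\e}{\pi}\int(\Delta f)^2d\Li_\e$ decreases to $\int(\Delta f)^2d\mu_\varphi$ as $\e$ decreases to $0$.
\end{proposition}

\begin{proof}
For functions with finite Dirichlet integral on $\D$ put
$$
E_\e(u,w)=\iint(\e^2u_xw_x+u_yw_y)\,dxdy,\qquad E_\e(u)=E_\e(u,u).
$$
Then $E_\e(u)$ is $\e$ times the Dirichlet integral of $u\circ T_\e^{-1}$. Let $u_\e$ be the continuous extension of $f$ to $\overline\D$ for which $u_\e\circ T_\e^{-1}$ is harmonic. It is smooth away from the zeros of $\varphi$, and it minimizes $E_\e$ among the extensions of $f$. By Douglas' formula \cite[Chapter 2]{Ahl},
$$
E_\e(u_\e)=\frac{\e}{\pi}\int(\Delta f)^2d\Li_\e .
$$
The forms $E_\e$ are monotone in $\e$, so these minima decrease to a limit $e$. Put $M=\int(\Delta f)^2d\mu_\varphi$.

If $t$ has finite length and endpoints $p,q$, then $(f(p)-f(q))^2/l(t)\le\int_t(\partial_yu_\e)^2dy$. Integrating in $t$ gives $M\le e$.

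For the opposite inequality, choose a sequence $\e\to0$ along which $\partial_yu_\e$ converges weakly in $L^2(dxdy)$ to a function $v$. Then $\iint v^2dxdy\le e$. Since $\e\,\partial_xu_\e$ is bounded in $L^2$, we have
\begin{equation}\label{eq:weak}
E_\e(u_\e,w)\to\iint v\,w_y\,dxdy
\end{equation}
for every $w$ with finite Dirichlet integral. The left side vanishes when $w$ has zero boundary values. Thus $\partial_yv=0$ in each strip in the sense of distributions, and $v$ is equal to a constant $v(t)$ on almost every trajectory $t$. As $v\in L^2$, this constant is zero for almost every $t$ of infinite length.

Now take $w=u_1$ in (\ref{eq:weak}). Since $u_1-u_\e$ has zero boundary values, $E_\e(u_\e,u_1)=E_\e(u_\e)$. Writing $p(t)$ and $q(t)$ for the upper and lower endpoints of $t$ in its strip, we obtain
$$
e=\int_{l(t)<\infty}v(t)\big(f(p(t))-f(q(t))\big)\,dm(t)\le\Big(\iint v^2dxdy\Big)^{1/2}M^{1/2}\le (eM)^{1/2}.
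$$
Hence $e\le M$.
\end{proof}

\begin{theorem}\label{thm:linear}
The measure $\mu_\varphi$ is a bounded measured lamination, and $\e\Li_\e\to\pi\mu_\varphi$ in the weak* topology. In particular, the ray converges to $[\mu_\varphi]$ whenever $\mu_\varphi\ne0$.
\end{theorem}

\begin{proof}
Given a box, choose $f$ equal to $0$ on one of its arcs and to $1$ on the other. By Proposition \ref{prop:forms}, the measures $\e\Li_\e$ and $\pi\mu_\varphi$ give the box mass at most $\int(\Delta f)^2d\Li$. This bound is M\"obius invariant, so $\mu_\varphi$ is bounded.

Polarizing Proposition \ref{prop:forms} gives $\e\Li_\e(\xi)\to\pi\mu_\varphi(\xi)$ for $\xi=f_1(p)f_2(q)+f_1(q)f_2(p)$, where $f_1,f_2$ are smooth with disjoint supports. A continuous function supported in the interior of a box is a uniform limit of linear combinations of such functions supported in the box. A partition of unity finishes the proof.
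\end{proof}

\begin{theorem}\label{thm:border}
If $\Gamma$ is of the second kind and $\mu_\varphi=0$, then $\varphi$ extends holomorphically across the border of $X$, and $\varphi\,dz^2\le0$ along the border.
\end{theorem}

\begin{proof}
Consider the points whose trajectory has finite length in exactly one direction. Sorting them by the integer part of the distance to the finite end gives infinitely many disjoint subsets of $X$ with the same flat area, so they form a null set. As $\mu_\varphi=0$, almost every trajectory therefore has infinite length in both directions.

Work in the upper half-plane. Let $B$ be a half-disk which is disjoint from its translates and whose diameter $I\subset\mathbb R$ lies outside the limit set. The flat area of $B$ is finite. Hence almost every point of $B$ lies on a vertical arc in $B$ with both endpoints on the open semicircle.

Let $V$ be a smooth vector field on $\overline B$ which is real on $I$ and vanishes near the semicircle, and let $f_\tau$ be its flow. Let $t$ be one of the vertical arcs above. Almost every horizontal trajectory crossing $t$ separates its endpoints, and so meets $f_\tau(t)$. Thus $\int_t|\partial_y(y\circ f_\tau)|\,dy$ is at least the length of $t$. By integration and the Cauchy--Schwarz inequality, the Dirichlet integral of $y\circ f_\tau$ over $B$ is minimal at $\tau=0$. The Beltrami coefficient of $f_\tau^{-1}$ is $-\tau\bar\partial V+O(\tau^2)$, so (\ref{eq:dirichlet}) gives
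$$
\re\iint_B\varphi\,\bar\partial V=0 .
$$

Extend $\varphi$ to the full disk by $\varphi(\bar z)=\overline{\varphi(z)}$. For a test function $W$ on the disk, apply the last identity to $V(z)=W(z)+\overline{W(\bar z)}$. It gives $\re\iint\varphi\,\bar\partial W=0$, and the same holds for $iW$. By Weyl's lemma $\varphi$ is holomorphic on the disk, and it is real on $I$. If it were positive somewhere on $I$, a set of vertical arcs of positive measure would end on $I$. Hence $\varphi\le0$ on $I$.
\end{proof}

Theorem 4 follows from Theorems \ref{thm:linear} and \ref{thm:border}.

\section{The convergence of uniquely ergodic rays}

On a closed surface the hyperbolic length of $\nu_\varphi$ tends to zero along the ray, and this forces every limit to have zero intersection with $\nu_\varphi$. On an infinite surface that length can be infinite. The following local estimate takes its place.

\begin{lemma}\label{lem:key}
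Let $a,b,c,d\in\Sone$ be in counterclockwise order, let $Q\subset(b,c)\times(d,a)$ be a compact set of geodesics, and let $\eta>0$. There is a constant $C$, independent of $\varphi$ and $\e$, such that
$$
\Li_\e([a,b]\times[c,d])\ge\eta\quad\Longrightarrow\quad\nu_\varphi(Q)\le C\sqrt{\e\|\varphi\|}.
$$
\end{lemma}

\begin{proof}
Put $J=[a,b]\cup[c,d]$. Let $\Sigma$ be the set of $\gamma\in\Gamma$ such that $\gamma Q$ meets $Q$ and $\gamma J$ is contained in neither $(b,c)$ nor $(d,a)$. We claim that $\Sigma$ is finite. Otherwise there are distinct $\gamma_n\in\Sigma$ and geodesics $g_n\in Q$ with $g_n\to g\in Q$ and $\gamma_ng_n\to g'\in Q$. Since $\Gamma$ is discrete, we may assume that $\gamma_n\to\zeta^+$ locally uniformly on $\Sone\setminus\{\zeta^-\}$, for some $\zeta^\pm\in\Sone$. The endpoints of $g'$ are distinct, so $\zeta^-$ is an endpoint of $g$ and $\zeta^+$ is an endpoint of $g'$. Thus neither lies in $J$. Then $\gamma_nJ$ lies in $(b,c)$ or in $(d,a)$ for large $n$, a contradiction.

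Now transport $\Gamma$, $Q$, $J$ and the trajectories by $T_\e$, keeping the notation. The measure $m$ and the set $\Sigma$ do not change, while the flat area of the quotient becomes $\e\|\varphi\|$. Use the upper half-plane, normalized so that $J=\{x\in\mathbb R:e^{-s}\le|x|\le e^s\}$. The convex hull of $J$ is $P=\{e^{-s}\le|z|\le e^s\}$. The box in the hypothesis has measure $2\log\cosh s$, so $s\ge s_0$ for some $s_0=s_0(\eta)>0$.

Let $U=\{e^{-s_0/2}\le|z|\le e^{s_0/2}\}\subset P$. The geodesics with endpoints $|p|\le e^{-s_0}$ and $|q|\ge e^{s_0}$ form a compact set containing $Q$. Each of them crosses $U$ in an arc of hyperbolic length at least $s_0$, and all these arcs lie within hyperbolic distance $R=R(\eta)$ of $i$.

For $z$ on a trajectory $t$, let $\pi(z)$ be the orthogonal projection of $z$ to $g(t)$. Let $\Omega$ be the set of $z$ with $g(t)\in Q$ and $\pi(z)\in U$. If $z$ and $\gamma z$ both lie in $\Omega$, then $\gamma Q$ meets $Q$ and $\gamma P$ meets $P$, so $\gamma\in\Sigma$. Hence the flat area of $\Omega$ is at most $|\Sigma|\,\e\|\varphi\|$.

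If $g(t)\in Q$, then $\pi(t)=g(t)$. The derivative of the projection to $g(t)$ has hyperbolic norm $1/\cosh d(z,g(t))$, which is at most $2e^{R}e^{-d(z,i)}$ on $t\cap\Omega$. Therefore
$$
s_0\le2e^R\int_{t\cap\Omega}e^{-d(z,i)}\,ds_{hyp}.
$$
Integrating in $t$ and applying the Cauchy--Schwarz inequality, we get
$$
s_0\,\nu_\varphi(Q)\le2e^R\big(|\Sigma|\,\e\|\varphi\|\big)^{1/2}\Big(\iint e^{-2d(z,i)}dA_{hyp}\Big)^{1/2}.
$$
The last integral equals $2\pi/3$.
\end{proof}

\begin{corollary}\label{cor:cross}
\begin{itemize}
\item[(a)] For each compact $\mathcal K\subset\G$ there is $C$ such that $\nu_\varphi(\mathcal K)\le C\|\varphi\|^{1/2}$ for all $\varphi\in A(X)$.
\item[(b)] Each geodesic which crosses $\nu_\varphi$ has a neighborhood whose $\Li_\e$-measure tends to $0$.
\item[(c)] The $\Li_\e$-measure of each neighborhood of a leaf of $\nu_\varphi$ tends to $\infty$.
\end{itemize}
\end{corollary}

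\begin{proof}
Part (a) is the case $\e=1$ of the lemma. The lemma also shows that $\Li_\e([a,b]\times[c,d])\to0$ whenever $(b,c)\times(d,a)$ contains a leaf of $\nu_\varphi$. This gives (b), and with (\ref{eq:dual}) it gives (c).
\end{proof}

\begin{theorem}\label{thm:masur}
If $\nu_\varphi$ is uniquely ergodic, then the ray of $\varphi$ converges to $[\nu_\varphi]$.
\end{theorem}

\begin{proof}
By (U2) there is a relatively compact open set $\mathcal V\subset\G$ containing a translate of every geodesic which does not cross $\nu_\varphi$. Choose a nonnegative $\xi_0\in C_c(\G)$ with $\xi_0\ge1$ on $\mathcal V$. Since $\mathcal V$ contains a leaf, $\Li_\e(\xi_0)\to\infty$ by Corollary \ref{cor:cross}(c).

Put $\alpha_\e=\Li_\e/\Li_\e(\xi_0)$. A geodesic which crosses $\nu_\varphi$ has a neighborhood whose $\alpha_\e$-measure tends to $0$. Any other geodesic lies in a translate of $\mathcal V$, which has $\alpha_\e$-measure at most $1$. So every sequence $\e\to0$ has a subsequence along which $\alpha_\e$ converges. The limit $\alpha$ does not cross $\nu_\varphi$, and $\alpha(\xi_0)=1$. By (U1), $\alpha=\nu_\varphi/\nu_\varphi(\xi_0)$.
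\end{proof}

\begin{proposition}\label{prop:ergodic}
If $\nu_\varphi$ is uniquely ergodic, then the vertical foliation on $X$ is ergodic for the flat area, and $\mu_\varphi=0$.
\end{proposition}

\begin{proof}
By (U1), each $\Gamma$-invariant Borel set of geodesics is null or conull for $\nu_\varphi$. Suppose that $g$ is an atom. By Lemma \ref{lem:inj}, the trajectories with $g(t)=g$ cover an infinite area. Since $\|\varphi\|<\infty$, the stabilizer of $g$ is nontrivial. Then $\nu_\varphi$ is supported on a simple closed geodesic of $X$. The complement of that geodesic contains a closed or a proper geodesic, which contradicts (U1).

Thus there are no atoms, $t\mapsto g(t)$ is injective by Lemma \ref{lem:inj}, and ergodicity follows. If $\mu_\varphi\ne0$, then a set of trajectories of bounded length and small positive measure projects to a set of small positive area in $X$. This contradicts ergodicity.
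\end{proof}

\section{Generic rays on extensible surfaces}

Suppose that $X\subsetneq Y$ and that the inclusion induces an isomorphism of fundamental groups. We may take $Y$ hyperbolic: this is automatic unless $X$ is a disk, a punctured disk or an annulus, and these have hyperbolic extensions. Write $Y=\D/\Gamma'$. The preimage $\Omega\subsetneq\D$ of $X$ is connected and simply connected, and $X=\Omega/\Gamma'$. We normalize so that $0\in\partial\Omega$. Below, $B=\{|z|<b\}$ is a disk in $\D$ disjoint from its translates, so that $B\cap\Omega$ embeds in $X$.

\begin{proposition}\label{prop:examples}
An extensible surface is non-parabolic and has unbounded injectivity radius. If $\Gamma$ is of the second kind, then $X$ is extensible.
\end{proposition}

\begin{proof}
The complement of $\Omega$ in the sphere is connected, so $Y\setminus X$ contains a nondegenerate continuum. Hence $X$ has a Green's function. By Koebe's theorem the hyperbolic density of $\Omega$ is at least $1/(2|z|)$. Thus $B\cap\Omega$ contains arbitrarily large hyperbolic disks.

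If $\Gamma$ is of the second kind, add to $\D$ the $\Gamma$-orbit of a small disk centered at a point of $\Sone$ outside the limit set. The quotient is an extension of $X$.
\end{proof}

\begin{proposition}\label{prop:short}
Let $X$ be extensible and let $\delta>0$. For all $\psi$ in an open dense subset of $A(X)$, the trajectories of $\psi$ of length less than $\delta$ have positive measure.
\end{proposition}

\begin{proof}
For $z_0\in\Omega$ let $r\le|z_0|$ be the distance from $z_0$ to $\partial\Omega$. The complement of $\Omega$ in the sphere is connected, so it contains points $p_j$ with $|p_j-z_0|=jr$ for $j=1,\dots,4$. Put
$$
R(z)=\frac{r^2}{(z-p_1)(z-p_2)(z-p_3)(z-p_4)},\qquad \Theta=\sum_{\gamma\in\Gamma'}(R\circ\gamma)(\gamma')^2 .
$$
By scaling, $\iint_{\mathbb C}|R|\le C_0$ for an absolute constant $C_0$, and $|R|\ge1/(60r^2)$ on the disk $D_0=\{|z-z_0|\le r/2\}$. The poles of $\Theta$ lie outside $\Omega$. So $\Theta\in A(X)$, $\|\Theta\|\le C_0$, and
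\begin{equation}\label{eq:tail}
\iint_{B\cap\Omega}|\Theta-R|\le\iint_{\mathbb C\setminus B}|R|\to0\quad\text{as }z_0\to0 .
\end{equation}

Let $\varphi\in A(X)$ and put $\theta=10^{-3}$. Take any $s>0$ so small that $a=(C_0+1)s$ satisfies $a/\delta\le\sqrt s/50$. Shrink $B$ so that $\iint_{B\cap\Omega}|\varphi|\le\theta s$. Then take $z_0$ so close to $0$ that $2|z_0|<b$, the integrals in (\ref{eq:tail}) are at most $\theta$, and
\begin{equation}\label{eq:far}
\Big(\frac{2\pi a}{\log (b/(2|z_0|))}\Big)^{1/2}\le\frac{\sqrt s}{50}.
\end{equation}
It suffices to prove the conclusion for every $\psi$ with $\|\psi-\varphi-s\Theta\|<\theta s$, because these $\psi$ form an open ball within distance $a$ of $\varphi$.

For such $\psi$ we have $\iint_{B\cap\Omega}|\psi-sR|\le3\theta s$. In particular the flat area of $B\cap\Omega$ is at most $a$. The mean value inequality gives $|\psi-sR|\le4\theta s/r^2$ on $D_0$, and therefore $|\psi|\ge s/(100r^2)$ there. So the horizontal trajectory through $z_0$ contains an arc in $D_0$ of flat length at least $\sqrt s/20$.

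The vertical trajectories through this arc have measure at least $\sqrt s/20$. Those which leave $B$ have measure at most $\sqrt s/50$, by Lemma \ref{lem:log} and (\ref{eq:far}). Those which stay in $B$ and have length at least $\delta$ have measure at most $a/\delta\le\sqrt s/50$. The remaining ones have positive measure and length less than $\delta$.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $X$ be extensible. For all $\varphi$ in an open dense subset of $A(X)$ we have $\mu_\varphi\ne0$, the ray converges to $[\mu_\varphi]$, and $\nu_\varphi$ is not uniquely ergodic. For generic $\varphi$ we have $[\mu_\varphi]\neq[\nu_\varphi]$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:short}, Theorem \ref{thm:linear} and Proposition \ref{prop:ergodic}. A generic $\varphi$ satisfies the conclusion of Proposition \ref{prop:short} for $\delta=1/n$ and all $n$. By Lemma \ref{lem:inj} there are then sets $E_n\subset\G$ with $0<\nu_\varphi(E_n)<\infty$ and $\mu_\varphi(E_n)\ge n\,\nu_\varphi(E_n)$. So $\mu_\varphi$ is not a multiple of $\nu_\varphi$.
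\end{proof}

\section{From closed geodesics to integrable quadratic differentials}

From now on $X$ is inextensible and $A(X)\ne\{0\}$. By Proposition \ref{prop:examples}, $\Gamma$ is of the first kind. Hence $X$ has a locally finite geodesic pants decomposition \cite{AR}, \cite{BaS}. It is therefore exhausted by connected finite area subsurfaces $X_k$ bounded by closed geodesics, with $X_k\subset\operatorname{int}X_{k+1}$. If $X$ has finite area we take $X_k=X$. We arrange that $\operatorname{int}X_1$ contains a simple closed geodesic $\sigma_0$.

Choose nested components $\tilde X_k$ of the preimages of the $X_k$, with stabilizers $\Gamma_k$. They exhaust $\D$. Let $ML(X_k)$ be the space of measured laminations with compact support in $\operatorname{int}X_k$.

For a simple closed curve, the extremal length $\EL$ is the reciprocal of the supremum of the moduli of the annuli homotopic to it. We use four known results.

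\begin{itemize}
\item[(A)] For each simple closed geodesic $\sigma$ on $X$ there is $\varphi_\sigma\in A(X)$ of norm one whose closed vertical trajectories homotopic to $\sigma$ form a cylinder of full area. The modulus of this cylinder is $1/\EL_X(\sigma)$ (Jenkins and Strebel, cf. \cite[\S 21]{Str}).
\item[(B)] On a Riemann surface of finite topological type, the extremal length of weighted multicurves extends to a continuous function on the measured laminations in the interior, homogeneous of degree two (Kerckhoff \cite{Ker}; for a bordered surface pass to the double).
\item[(C)] Let $f:R\to S$ be a $\pi_1$-injective orientation preserving embedding between Riemann surfaces of finite topological type and negative Euler characteristic, which sends punctures to punctures. Let $K\ge1$. If $\EL_S(f(C))\le K\,\EL_R(C)$ for all simple closed multicurves $C$ on $R$, then $f$ is homotopic to a $K$-quasiconformal embedding (Ioffe \cite{Io}, Kahn, Pilgrim and Thurston \cite[Theorem 1 and Proposition 1.2]{KPT}).
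\item[(D)] For a bounded Beltrami differential $\beta$ on $X$ put $\|\beta\|_*=\sup_{\|\psi\|=1}\re\iint_X\beta\psi$. The least dilatation in the Teichm\"uller class of $\tau\beta$ is $1+2|\tau|\,\|\beta\|_*+O(\tau^2)$ (Reich and Strebel, cf. \cite[Chapter 4]{GL}).
\end{itemize}

\begin{proposition}\label{prop:dense}
Let $\mathcal S$ be a set of simple closed geodesics on $X$. Suppose that for all large $k$ the positive multiples of the elements of $\mathcal S$ lying in $\operatorname{int}X_k$ are dense in $ML(X_k)$. Then $\{\varphi_\sigma:\sigma\in\mathcal S\}$ is dense in the unit sphere of $A(X)$.
\end{proposition}

\begin{proof}
Fix $\beta$ with $\|\beta\|_*>0$, and let $c$ be the larger of $0$ and $\sup_{\sigma\in\mathcal S}\re\iint_X\beta\varphi_\sigma$. We first prove that $c=\|\beta\|_*$.

For small $\tau>0$ let $F:\D\to\D$ be quasiconformal with Beltrami coefficient $-\tau\beta$. Put $\chi(\gamma)=F\gamma F^{-1}$ and $Y=\D/\chi(\Gamma)$. The reciprocal of the modulus of an annulus is the least Dirichlet integral of a function with boundary values $0$ and $1$. Testing with a multiple of $x$ on the cylinder of $\varphi_\sigma$ and using (\ref{eq:dirichlet}), we get
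$$
\EL_Y(\sigma)\le K\,\EL_X(\sigma)\quad\text{for all }\sigma\in\mathcal S,\qquad K=1+2c\tau+C\tau^2,
$$
where $C\ge0$ depends only on $\|\beta\|_\infty$.

Let $Y_k=\D/\chi(\Gamma_k)$. This is a cover of $Y$ of finite topological type, and $F$ induces an embedding $X_k\to Y_k$ which identifies the curves on the two surfaces. Let $\sigma\in\mathcal S$ lie in $\operatorname{int}X_{k+1}$. An annulus in $Y$ homotopic to $\sigma$ lifts to $Y_{k+1}$, so
$$
\EL_{Y_{k+1}}(\sigma)\le\EL_Y(\sigma)\le K\,\EL_X(\sigma)\le K\,\EL_{X_{k+1}}(\sigma).
$$
For large $k$, the hypothesis and (B) give $\EL_{Y_{k+1}}\le K\,\EL_{X_{k+1}}$ on all of $ML(X_{k+1})$. This space contains every multicurve of $X_k$, including those with boundary parallel components, and $\EL_{X_{k+1}}\le\EL_{X_k}$ on them. By (C), the map $X_k\to Y_{k+1}$ is homotopic to a $K$-quasiconformal embedding. This embedding lifts to an injective $K$-quasiconformal map $F_k:\operatorname{int}\tilde X_k\to\D$ with $F_k\circ\gamma=\chi(\gamma)\circ F_k$ for $\gamma\in\Gamma_k$.

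A subsequence of the $F_k$ converges locally uniformly to a map $F_\infty$ on $\D$ which is equivariant for all of $\Gamma$. It is either constant or an injective $K$-quasiconformal map \cite[Chapter II, \S 5]{LV}. It is not constant, since $\chi(\Gamma)$ has no fixed point in $\overline\D$. So $F_\infty$ descends to a quasiconformal embedding $X\to Y$ which induces an isomorphism of fundamental groups.

By the measurable Riemann mapping theorem, this embedding is conformal for a new complex structure on $Y$. Since $X$ is inextensible, it is onto. Thus $F_\infty$ is a quasiconformal self-map of $\D$. It agrees with $F$ at the attracting fixed points of the elements of $\Gamma$, and hence on $\Sone$. By (D),
$$
1+2\tau\|\beta\|_*+O(\tau^2)\le K .
$$
Letting $\tau\to0$ gives $c=\|\beta\|_*$.

By the Hahn--Banach theorem, the closed convex hull of $\{\varphi_\sigma:\sigma\in\mathcal S\}$ is the unit ball of $A(X)$. This ball is compact and metrizable in the topology of locally uniform convergence. The norm of $A(X)$ is strictly convex, because two holomorphic differentials with the same argument are proportional. So every $\varphi$ of norm one is an extreme point of the ball. By Milman's converse to the Krein--Milman theorem, $\varphi$ is a locally uniform limit of differentials $\varphi_{\sigma_n}$ with $\sigma_n\in\mathcal S$. All the norms are equal to one, so the convergence is in $L^1$ by Scheff\'e's lemma.
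\end{proof}

If $\varphi$ is close to $\varphi_\sigma$, then some trajectories of $\varphi$ wind around $\sigma$ many times. We have to rule out that they unwind in a distant part of $X$, where $\varphi$ is not controlled. The horizontal trajectories prevent this.

\begin{lemma}\label{lem:stable}
Let $\sigma$ be a simple closed geodesic and let $\mathcal N\subset\G$ be an open set containing a lift of $\sigma$. Then $\nu_\varphi(\mathcal N)>0$ for all $\varphi$ in a neighborhood of $\varphi_\sigma$.
\end{lemma}

\begin{proof}
Work in the upper half-plane, where the lift is $\{0,\infty\}$ and its stabilizer is generated by $\gamma(z)=\rho z$ with $\rho>1$. A compact subcylinder of the cylinder of $\varphi_\sigma$ lifts to a $\gamma$-invariant strip. A natural parameter $w$ of $\varphi_\sigma$ maps this strip onto $\{|\re w|\le2c\}$, and $w\circ\gamma=w+i\ell$ with $\ell>0$.

Let $\varphi_n\to\varphi_\sigma$. For large $n$ there is a natural parameter $w_n$ of $\varphi_n$ on the strip, vanishing where $w=0$, such that $dw_n/dw\to1$ uniformly. It is injective, and $w_n\circ\gamma=w_n+\tau_n$ with $\tau_n\to i\ell$. Fix $N$. For large $n$ the image of $w_n$ contains the rectangle
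$$
R=\{|x|<c,\ |y|<(N+2)\ell\},
$$
and $R$ contains the segment from $-N\tau_n$ to $(N+1)\tau_n$.

The line $L=w_n^{-1}(\mathbb R\tau_n)$ is straight and $\gamma$-invariant, so it runs from $0$ to $\infty$. For $0\le u<1$ let $H_u$ be the horizontal trajectory of $\varphi_n$ through $w_n^{-1}(u\tau_n)$. It crosses $L$ exactly once. So for almost every $u$ its endpoints are $-a_u$ and $b_u$, where $a_u,b_u\in[0,\infty]$ are not both $0$ and not both $\infty$. The trajectories $\gamma^jH_u$ are all distinct, and the $H_u$ have transverse measure at least $\ell/2$.

Let $\mathcal K$ be the compact set of geodesics with endpoints $|p|\le1$ and $|q|\ge2$. If $|\log(b_u/a_u)|\ge T$, with the value $\infty$ allowed, then at least $(T-\log2)/\log\rho-1$ of the trajectories $\gamma^jH_u$ span geodesics in $\mathcal K$. On the other hand, the horizontal laminations $\nu_{-\varphi_n}$ are uniformly bounded on $\mathcal K$ by Corollary \ref{cor:cross}(a). Hence there is $T$, independent of $n$ and $N$, such that for each large $n$ some $H=H_u$ has $|\log(b_u/a_u)|\le T$. After translating both $H$ and $w_n^{-1}(R)$ by a power of $\gamma$, the endpoints $-a,b$ of $H$ satisfy $1\le a\le\rho$ and $e^{-T}\le b\le\rho e^T$.

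Each vertical trajectory of $\varphi_n$ through the translated rectangle crosses $\gamma^{-N}H$ and $\gamma^NH$, each exactly once. So it has one endpoint with $|p|\le\rho^{1-N}e^T$ and one with $|q|\ge\rho^Ne^{-T}$. If $N$ was chosen large enough, all these trajectories span geodesics in $\mathcal N$. Thus $\nu_{\varphi_n}(\mathcal N)\ge2c$ for all large $n$.
\end{proof}

\section{Generic rays on inextensible surfaces}

Choose a nonnegative $\xi_0\in C_c(\G)$ which is positive on all geodesics meeting a compact fundamental segment of a lift of $\sigma_0$. Put $\mathcal V=\{\xi_0>0\}$. Every geodesic whose projection meets $\sigma_0$ has a translate in $\mathcal V$.

For $\xi\in C_c(\G)$ and $\delta>0$, call a geodesic $g$ \emph{$(\xi,\delta)$-good} if
\begin{itemize}
\item[(a)] every geodesic in $\supp\xi$ crosses a translate of $g$ or has a translate in $\mathcal V$, and
\item[(b)] there is $c\in\mathbb R$ such that $|\alpha(\xi)-c\,\alpha(\xi_0)|\le\delta\,\alpha(\xi_0)$ for every current $\alpha$ which $g$ does not cross.
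\end{itemize}

Let $\mathcal P_k\subset ML(X_k)$ be the set of stable measured laminations of pseudo-Anosov maps of $X_k$. We use the following standard facts (cf. \cite{FLP}). The set $\mathcal P_k$ is dense in $ML(X_k)$, and so is the set of weighted simple closed geodesics. If $\lambda\in\mathcal P_k$, then every half-leaf of $\lambda$ is dense in its support, and the support carries a unique transverse measure up to scale. The complementary regions of $\lambda$ in $X_k$ are ideal polygons, once-punctured ideal polygons, and crowns around the boundary geodesics. In particular $\sigma_0$ crosses $\lambda$, and $\lambda(\xi_0)>0$.

\begin{lemma}\label{lem:good}
Let $k$ be so large that every geodesic in $\supp\xi\cup\supp\xi_0$ meets $\operatorname{int}\tilde X_k$. Then every leaf of every $\lambda\in\mathcal P_k$ has a neighborhood in $\G$ consisting of $(\xi,\delta)$-good geodesics.
\end{lemma}

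\begin{proof}
Let $g_n$ converge to a leaf $g$ of $\lambda$. We show that $g_n$ is good for large $n$. Let $\mathcal O\subset\G$ be the open $\Gamma$-invariant set of geodesics whose projections meet $\operatorname{int}X_k$. There are two kinds of geodesics $h\in\mathcal O$.

Suppose first that $h$ crosses $\lambda$. The translates of $g$ are dense in $\supp\lambda$, so $h$ crosses some $\gamma g$. Then all geodesics in a fixed neighborhood of $h$ cross $\gamma g_n$ for all large $n$.

Suppose next that $h$ does not cross $\lambda$. Then $h$ is a leaf or it meets a complementary region. In the second case at least one end of $h$ runs into a spike of that region. Indeed, the two ends cannot both tend to the same parabolic point, and they cannot both lie behind, or at the ends of, the one boundary geodesic of a lifted crown. So in either case $h$ is asymptotic to a half-leaf of $\lambda$, and its projection crosses $\sigma_0$. Hence $\xi_0\circ\gamma$ is bounded below by a positive constant near $h$, for some $\gamma\in\Gamma$.

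Cover a compact set $\mathcal K\subset\mathcal O$ by finitely many neighborhoods of these two kinds. For $\mathcal K=\supp\xi$ this proves (a) for large $n$. For any $\mathcal K$ it gives a constant $C_{\mathcal K}$ such that, for large $n$,
\begin{equation}\label{eq:harnack}
\alpha(\mathcal K)\le C_{\mathcal K}\,\alpha(\xi_0)\quad\text{for every current $\alpha$ which $g_n$ does not cross.}
\end{equation}

Suppose that (b) fails for infinitely many $n$ with $c=\lambda(\xi)/\lambda(\xi_0)$, and let $\alpha_n$ be currents which violate it. By (\ref{eq:harnack}) we have $\alpha_n(\xi_0)>0$ for large $n$, and we normalize so that $\alpha_n(\xi_0)=1$. Again by (\ref{eq:harnack}), a subsequence converges weak* on $\mathcal O$ to a $\Gamma$-invariant Radon measure $\alpha$ on $\mathcal O$. It satisfies $\alpha(\xi_0)=1$ and $|\alpha(\xi)-c|\ge\delta$, and it vanishes on the geodesics which cross $\lambda$.

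The measure $\alpha$ induces a measure on the unit tangent bundle of $X$ which is invariant under the geodesic flow. This measure is finite over a compact neighborhood $N\subset\operatorname{int}X_k$ of the support of $\lambda$. Let $W$ be the set of unit vectors whose forward rays stay in $N$ and are asymptotic to $\lambda$. It is forward invariant and has finite measure. By Poincar\'e's recurrence theorem almost every vector in $W$ is recurrent, and therefore tangent to $\lambda$.

Every geodesic of the second kind has a ray whose tangent vectors lie in $W$. Hence $\alpha$ is carried by the leaves of $\lambda$. By uniqueness of the transverse measure, $\alpha=\lambda/\lambda(\xi_0)$. Thus $\alpha(\xi)=c$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:inext}
Let $X$ be inextensible. For generic $\varphi\in A(X)$ the lamination $\nu_\varphi$ is uniquely ergodic, $\mu_\varphi=0$, and the ray converges to $[\nu_\varphi]$.
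\end{theorem}

\begin{proof}
Choose a countable family in $C_c(\G)$ which determines Radon measures and whose supports cover $\G$. Let $(\xi_j,\delta_j)$, $j\ge1$, run through all pairs with $\xi_j$ in this family and $1/\delta_j\in\mathbb N$. Let $\mathcal N_j$ be the interior of the set of $(\xi_j,\delta_j)$-good geodesics, and let $\mathcal S_j$ be the set of simple closed geodesics with a lift in $\mathcal N_j$.

The set $\{\lambda\in ML(X_k):\lambda(\mathcal N_j)>0\}$ is open. For large $k$ it contains $\mathcal P_k$ by Lemma \ref{lem:good}, so it is dense. The weighted simple closed geodesics in it are therefore dense in $ML(X_k)$, and Proposition \ref{prop:dense} applies to $\mathcal S_j$.

Let $O_j$ be the interior of $\{\varphi\ne0:\nu_\varphi(\mathcal N_j)>0\}$. It is invariant under positive scaling, and by Lemma \ref{lem:stable} it contains $\varphi_\sigma$ for all $\sigma\in\mathcal S_j$. So $O_j$ is open and dense in $A(X)$. By Baire's theorem $\bigcap_jO_j$ is a dense $G_\delta$ set.

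Let $\varphi\in\bigcap_jO_j$. For each $j$ the lamination $\nu_\varphi$ has a $(\xi_j,\delta_j)$-good leaf. By (a), every geodesic which does not cross $\nu_\varphi$ has a translate in the relatively compact set $\mathcal V$. This is (U2).

Now let $\alpha\ne0$ be a current which does not cross $\nu_\varphi$. The supports of $\alpha$ and $\nu_\varphi$ both meet $\mathcal V$, so $\alpha(\xi_0)$ and $\nu_\varphi(\xi_0)$ are positive. Applying (b) to both currents gives
$$
\Big|\frac{\alpha(\xi_j)}{\alpha(\xi_0)}-\frac{\nu_\varphi(\xi_j)}{\nu_\varphi(\xi_0)}\Big|\le2\delta_j
$$
for all $j$. Hence $\alpha$ is a multiple of $\nu_\varphi$, which is (U1). The other two assertions follow from Proposition \ref{prop:ergodic} and Theorem \ref{thm:masur}.
\end{proof}

Theorems \ref{thm:ext} and \ref{thm:inext} together prove Theorem 1.

\end{document}
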